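\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Conf}{\operatorname{Conf}}

\title{A Short Proof of the Rank Criterion for Brownian Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosenko, Medina and Yavicoli showed that a regular scale-invariant family
of finite configurations has a member on the Brownian trace in $\R^d$,
$d\ge3$, exactly when every nonempty set of $s$ labels moves with rank
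greater than $(d-2)s$.  We give a short proof of the whole criterion,
including the critical case, from the formula for the probability of
hitting a ball.  For nonoccurrence we stop the path before it visits the
last point of a configuration, which removes the need for multiparameter
potential theory and Brownian bridges.  For occurrence, a pointwise
inequality reduces the second moment to the local integrability of
$|t|^{-\theta}$, $\theta<1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

The dimension of a set says little about the finite patterns it contains.
Keleti found compact subsets of the line, of dimension one, with no similar
copy of a prescribed triple \cite{Keleti}, and the progressions found by
{\L}aba and Pramanik in fractal sets require Fourier decay as well as size
\cite{LabaPramanik}.  For random sets one can hope that counting parameters
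gives the exact answer.  Shmerkin and Suomala obtained thresholds of this
kind for fractal percolation \cite{ShmerkinSuomala}.

Let $W$ be Brownian motion in $\R^d$, $d\ge3$, with $W(0)=0$, and write
$B=W([0,\infty))$.  Benjamini and Kozma showed that for $d=3$ the longest
arithmetic progression in $B$ has five terms \cite{BK}.  Six terms are
critical: the expected number of approximate progressions stays bounded as
the resolution is refined, but does not tend to zero.  They excluded this
case by a decorrelation estimate across scales.  Kosenko, Medina and
Yavicoli \cite{KMY} then found a criterion for general families, and
treated its critical case with the multiparameter capacity theory of
Fitzsimmons and Salisbury \cite{FS}.  Our purpose is to prove their
criterion by elementary means.

\medskip\noindent\emph{The criterion.}\
Let $\Conf_k(X)$ denote the set of ordered $k$-tuples of distinct points
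of $X$.  By a \emph{chart} we mean a $C^1$ map
\[
 \Phi=(\phi_1,\ldots,\phi_k):U\longrightarrow\Conf_k(\R^d),
\]
defined on a nonempty open set $U\subseteq\R^D$, such that each submap
$\Phi_I=(\phi_i)_{i\in I}$ has constant rank $r_I$ and each $\phi_i$ has
rank $d$.  Here and below $I$ is a nonempty subset of $\{1,\ldots,k\}$.
Following \cite{KMY}, we call
\[
 \Delta_I:=r_I-(d-2)\,\#I
\]
the \emph{excess} of $I$.  A family $\mathcal F$ of $k$-point sets is
\emph{regular} if it consists of the sets
$\{\phi_1(\omega),\ldots,\phi_k(\omega)\}$ produced by countably many
charts.  It is \emph{scale invariant} if $\lambda F\in\mathcal F$ whenever
$F\in\mathcal F$ and $\lambda>0$.

\begin{theoremA}[rank criterion \cite{KMY}]
Let $\mathcal F$ be a regular scale-invariant family in $\R^d$, $d\ge3$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If some chart has $\Delta_I>0$ for all $I$, then almost surely some
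member of $\mathcal F$ lies in $B$.
\item If every chart has $\Delta_I\le0$ for some $I$, then almost surely no
member of $\mathcal F$ lies in $B$.
\end{enumerate}
\end{theoremA}

Theorem~A of \cite{KMY} is the case in which the charts are embeddings and
have the same ranks up to relabelling.  That paper also gives the chartwise
form above, for embeddings.  The two main applications follow by linear
algebra.

\begin{theoremB}[progressions \cite{BK,KMY}]
For $d\ge3$, the maximal number of terms of an arithmetic progression in
$B$ is almost surely $\lceil2d/(d-2)\rceil-1$.
\end{theoremB}

\begin{theoremC}[similar copies \cite{KMY}]
Let $F\subset\R^d$, $d\ge3$, have $k\ge2$ points and affine dimension $m$,
and put $D_m=d+1+\binom d2-\binom{d-m}2$.  The probability that $B$
contains a similar copy of $F$ is one if $k(d-2)<D_m$, and zero otherwise.
\end{theoremC}

The planar results of \cite{KMY} are independent of Theorem~A, and we do
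not discuss them.

\medskip\noindent\emph{Method and organisation.}\
The main simplification is in part (b), and six-term progressions in $\R^3$
show how it works.  At resolution $\eps$ a compact piece of this family
offers about $\eps^{-6}$ candidates.  Run the path up to a fixed time.  A
candidate has had five specified terms approached with probability
$O(\eps^5)$, so the possible positions of the sixth term are covered, on
average, by $O(\eps^{-1})$ balls of radius $\eps$.  A set of this size is
polar in $\R^3$, as a line segment is, and the rest of the path misses it.
The same argument applies to every nonpositive excess.  It concerns a
single path throughout, so it replaces both the product capacity of
\cite{FS} and the passage through Brownian bridges in \cite{KMY}.

Exposing all visits but one is an old idea in the study of multiple points;
see Dvoretzky, Erd\H{o}s, Kakutani and Taylor \cite{DEKT}, and
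\cite{DKNWX} for the Brownian sheet.  Our model is the proof in
\cite[Section~9.1]{PM} that three independent paths in $\R^3$ do not meet.
What we add is the observation that this idea settles all the critical
cases of the rank criterion.

For part (a) we use the second moment method, as do \cite{BK} and
\cite{KMY}, but we integrate over the parameters.  The second moment is
then an energy integral, and its finiteness is a power-counting statement
in the tradition of Weinberg \cite{Weinberg}.  Sorting the singular factors
and choosing a basis greedily is standard for such integrals; compare the
flag estimate of \cite{KMY} and \cite[Lem.~6.4]{Assaad}.  Here a geometric
mean completes the estimate, with no nets, volume bounds or dyadic sums.
Finally, the usual combination of scaling and Blumenthal's law takes the
place of the ergodicity argument in \cite{KMY}.

Section~\ref{section:criterion} proves Theorem~A, using no result from
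\cite{BK} or \cite{KMY}.  Section~\ref{section:patterns} derives
Theorems~B and~C.

\section{Proof of the rank criterion}\label{section:criterion}

\subsection{Hitting several balls}

Put $q:=d-2$, and interpret $0^{-q}$ as $\infty$.  Besides Brownian scaling
and the strong Markov property, we use three textbook facts.  Events
determined by $W|_{[0,t]}$ for every $t>0$ have probability zero or one
(Blumenthal's law, \cite[Thm.~2.7]{PM}).  Almost surely $|W(t)|\to\infty$
\cite[Thm.~3.20]{PM}, so that $B$ is closed.  Lastly, for Brownian motion
started at $z$,
\begin{equation}\label{eq:ball}
 \PP_z\bigl(|W(t)-w|\le\eps\text{ for some }t\ge0\bigr)
 =\min\bigl\{1,\eps^q|z-w|^{-q}\bigr\}
\end{equation}
by \cite[Cor.~3.19]{PM}.  The hitting events below become closed subsets
of path space once times and parameters are restricted to compact sets.
They are therefore Borel, also jointly with the centres of the balls.

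Call a compact set $M\subset(\R^d)^s$ \emph{separated} if its coordinate
projections $V_1,\ldots,V_s\subset\R^d$ are pairwise disjoint and do not
contain the origin.  For $x\in(\R^d)^s$, let $H_\eps(x)$ be the event that
$B$ meets the closed $\eps$-ball about each $x_i$.  Constants implicit in
$\lesssim$ and $\asymp$ may depend on $d$ and $M$, but not on
$\eps\in(0,1]$ or on points of $M$.

\begin{lemma}[one and two configurations]\label{lem:hit}
If $M$ is separated and $x,y\in M$, then
\begin{align}
 \PP\bigl(H_\eps(x)\bigr)&\asymp\eps^{qs},\label{eq:one}\\
 \PP\bigl(H_\eps(x)\cap H_\eps(y)\bigr)
 &\lesssim\eps^{2qs}\prod_{i=1}^s|x_i-y_i|^{-q}.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Let $z_0=0$, let $z_1,\ldots,z_n$ be any points, and put
$\delta_j=|z_j-z_{j-1}|$.  By \eqref{eq:ball}, a path started within
$\eps$ of $z_{j-1}$ reaches the closed $\eps$-ball about $z_j$ with
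probability between $(\eps/(\delta_j+\eps))^q$ and $(2\eps/\delta_j)^q$;
the upper bound is trivial when $\delta_j\le2\eps$.  By the strong Markov
property, the probability $p$ of visiting these balls at some times
$t_1\le\cdots\le t_n$ satisfies
\[
 \prod_{j=1}^n\Bigl(\frac{\eps}{\delta_j+\eps}\Bigr)^q
 \le p\le\prod_{j=1}^n\Bigl(\frac{2\eps}{\delta_j}\Bigr)^q .
\]
For any ordering of $x_1,\ldots,x_s$, all the $\delta_j$ are bounded above
and away from zero.  Summing over orderings gives \eqref{eq:one}.  In an
ordering of $x_1,y_1,\ldots,x_s,y_s$, a step either has length bounded
away from zero or joins some $x_i$ to $y_i$, and the latter happens at most
once for each $i$.  The factors $|x_i-y_i|^{-q}$ that do not arise in this
way are bounded below, so they may be inserted.  Summing over orderings
gives \eqref{eq:two}.
\end{proof}

\subsection{Ranks and energy}

Since ranks are integers, positive excess means $r_I\ge q\,\#I+1$.  The
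next lemma uses the one spare dimension to bring every exponent below one.

\begin{lemma}[finite energy]\label{lem:energy}
Let $\Phi$ be a chart with $\Delta_I>0$ for all $I$, and let
$\omega_0\in U$.  For every sufficiently small closed ball $K$ about
$\omega_0$,
\[
 \int_K\int_K\prod_{i=1}^k|\phi_i(\omega)-\phi_i(\omega')|^{-q}
 \,d\omega\,d\omega'<\infty .
\]
\end{lemma}

\begin{proof}
Put $n=qk+1$ and $\theta=1-1/n$.  Call a list $u_1,\ldots,u_n$ of scalar
components of $\Phi$ \emph{free} if their differentials at $\omega_0$ are
linearly independent.  There are finitely many free lists, and each
extends to a $C^1$ coordinate system near $\omega_0$.  Since $\theta<1$, a
change of variables shows that, for $K$ small, the function
\begin{equation}\label{eq:majorant}
 \prod_{\ell=1}^n|u_\ell(\omega)-u_\ell(\omega')|^{-\theta}
\end{equation}
is integrable on $K\times K$ for every free list.  It suffices to bound
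our integrand at each $(\omega,\omega')$ by one of these functions.

Fix $\omega,\omega'$, put $\rho_i=|\phi_i(\omega)-\phi_i(\omega')|$, and
number the labels so that $\rho_1\le\cdots\le\rho_k$.  For each $j$, the
differentials of the components of $\phi_1,\ldots,\phi_j$ span a space of
dimension at least $qj+1$.  Choosing one entry at a time, we can therefore
build a free list whose first $qj+1$ entries are components of
$\phi_1,\ldots,\phi_j$, for every $j\le k$.  The numbers
$v_\ell=|u_\ell(\omega)-u_\ell(\omega')|$ then satisfy
\[
 v_\ell\le\rho_j\qquad\text{whenever }\ell\le qj+1 .
\]
Delete any one term $v_h$ from $v_1,\ldots,v_n$ and cut the remaining
terms into $k$ consecutive blocks of length $q$.  The indices in the $j$th
block are at most $qj+1$, so
\[
 \prod_{\ell\ne h}v_\ell\le\prod_{j=1}^k\rho_j^{\,q}
 \qquad(1\le h\le n).
\]
The geometric mean of these $n$ inequalities is
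$\prod_\ell v_\ell^{\theta}\le\prod_j\rho_j^{\,q}$.  Thus
\eqref{eq:majorant} bounds the integrand at $(\omega,\omega')$.
\end{proof}

\subsection{Positive excess: the second moment}

\begin{proposition}[occurrence in one chart]\label{prop:occurrence}
If a chart $\Phi$ has $\Delta_I>0$ for all $I$, then $\Phi(U)$ meets $B^k$
with positive probability.
\end{proposition}

\begin{proof}
Each $\phi_i$ is a submersion, so its zero set is Lebesgue null.  Choose
$\omega_0$ outside these sets, and a closed ball $K$ about $\omega_0$ so
small that $\Phi(K)$ is separated and Lemma~\ref{lem:energy} applies.  Put
\[
 Z_\eps:=\int_K\mathbf 1_{H_\eps(\Phi(\omega))}\,d\omega .
\]
Lemmas~\ref{lem:hit} and~\ref{lem:energy} give
$\EE Z_\eps\asymp\eps^{qk}$ and $\EE Z_\eps^2\lesssim\eps^{2qk}$.  By
Cauchy--Schwarz,
\[
 \PP(Z_\eps>0)\ge(\EE Z_\eps)^2/\EE Z_\eps^2\ge c>0,
\]
with $c$ independent of $\eps$.  The events $\{Z_\eps>0\}$ decrease as
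$\eps\downarrow0$, so with probability at least $c$ they all occur.  In
that case there are $\omega_n\in K$ with
$\operatorname{dist}(\phi_i(\omega_n),B)\le1/n$ for all $i$.  Since $B$ is
almost surely closed, any limit point $\omega$ of $(\omega_n)$ has
$\Phi(\omega)\in B^k$.
\end{proof}

\subsection{Negative and critical excess: the last point}

Let $N(A,\eps)$ be the least number of closed $\eps$-balls covering $A$.
The following lemma is classical; compare \cite[Thms.~4.27 and~8.20]{PM}.
We include its short proof, which uses the hitting distribution in the
manner of Benjamini, Pemantle and Peres \cite{BPP}.

\begin{lemma}[small sets are polar]\label{lem:polar}
Let $A\subset\R^d$ be compact, with
$\liminf_{\eps\downarrow0}\eps^qN(A,\eps)<\infty$.  Then Brownian motion
started at any $z\notin A$ almost surely never hits $A$.
\end{lemma}

\begin{proof}
Let $\tau$ be the hitting time of $A$, and put
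$\nu=\PP_z(\tau<\infty,\,W(\tau)\in\cdot\,)$.  One way to hit the
$\eps$-ball about $y\in A$ is to hit it after time $\tau$.  Hence
\eqref{eq:ball} and the strong Markov property give
\[
 \int\min\{\eps^{-q},|x-y|^{-q}\}\,d\nu(x)\le|z-y|^{-q}
 \le\operatorname{dist}(z,A)^{-q}.
\]
Letting $\eps\downarrow0$ and integrating in $y$, we see that $|x-y|^{-q}$
is $\nu\times\nu$-integrable.  In particular the diagonal is null, and
\[
 J(\eps):=\iint_{|x-y|\le2\eps}|x-y|^{-q}\,d\nu(x)\,d\nu(y)
 \longrightarrow0\qquad(\eps\downarrow0).
\]
Partition $A$ into $N(A,\eps)$ Borel sets $A_h$ of diameter at most
$2\eps$.  By Cauchy--Schwarz,
\[
 \nu(A)^2\le N(A,\eps)\sum_h\nu(A_h)^2\le N(A,\eps)\,(2\eps)^qJ(\eps).
\]
The right-hand side has lower limit zero, so $\nu(A)=0$.
\end{proof}

\begin{proposition}[the last point is missed]\label{prop:last}
Let $s\ge1$, and let $S$ be a $C^1$ submanifold of
$\Conf_s(\R^d\setminus\{0\})$ of dimension at most $qs$.  Almost surely
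$S\cap B^s=\varnothing$.
\end{proposition}

\begin{proof}
The manifold $S$ is a countable union of separated compact sets, each a
Lipschitz image of a cube of dimension at most $qs$.  It suffices to treat
one such set $M$; let $V_1,\ldots,V_s$ be its projections.  For a label $j$
and a rational $T>0$, put
\[
 A_{j,T}:=\{x_j:\ x\in M,\ x_i\in W([0,T])\text{ for all }i\ne j\}.
\]
This compact subset of $V_j$ is determined by the path up to time $T$.

Cover $M$ by $O(\eps^{-qs})$ closed $\eps$-balls with centres in $M$.  Let
$Y_\eps$ count the centres $c$ for which $W([0,T])$ comes within $\eps$ of
every $c_i$, $i\ne j$.  The $\eps$-balls about the corresponding points
$c_j$ cover $A_{j,T}$.  Applying \eqref{eq:one} to the $s-1$ labels other
than $j$ (there is no condition if $s=1$), we obtain
\[
 N(A_{j,T},\eps)\le Y_\eps,\qquad
 \EE Y_\eps\lesssim\eps^{-qs}\eps^{q(s-1)}=\eps^{-q}.
\]
By Fatou's lemma along $\eps=1/n$, the set $A_{j,T}$ almost surely
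satisfies the hypothesis of Lemma~\ref{lem:polar}.  Condition on the path
up to time $T$ and use the Markov property.  It follows that almost surely,
for all $j$ and all rational $T>0$,
\begin{equation}\label{eq:missed}
 W(T)\notin V_j\quad\Longrightarrow\quad
 W([T,\infty))\cap A_{j,T}=\varnothing .
\end{equation}

Now suppose that $x=(W(t_1),\ldots,W(t_s))\in M$.  The times $t_i$ are
distinct and positive.  Let $t_j$ be the largest and $t'$ the next largest,
with $t'=0$ if $s=1$.  Separation gives $W(t')\notin V_j$, so by continuity
$W(T)\notin V_j$ for some rational $T\in(t',t_j)$.  But
$W(t_j)=x_j\in A_{j,T}$, which violates \eqref{eq:missed}.
\end{proof}

\subsection{From charts to families}

\begin{proof}[Proof of Theorem~A(a)]
Let $O_t$ be the event that $W([0,t])$ contains a member of $\mathcal F$.
These events increase with $t$.  Since $W([0,t])$ has the law of
$\sqrt t\,W([0,1])$ and $\mathcal F$ is scale invariant, they all have the
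same probability.  Hence
\[
 \PP\Bigl(\bigcap_{t>0}O_t\Bigr)=\PP\Bigl(\bigcup_{t>0}O_t\Bigr).
\]
The right-hand side is positive by Proposition~\ref{prop:occurrence}, and
the left-hand side is zero or one by Blumenthal's law.  So both equal one.
\end{proof}

\begin{proof}[Proof of Theorem~A(b)]
Fix one of the countably many charts and a set $I$ of $s$ labels with
$r_I\le qs$.  Single labels have rank $d>q$, so $s\ge2$.  By the
constant-rank theorem, $U$ is covered by countably many open sets $U'$ for
which $S=\Phi_I(U')$ is an $r_I$-dimensional $C^1$ submanifold of
$\Conf_s(\R^d)$.  It suffices to show that each such $S$ almost surely
misses $B^s$.

Proposition~\ref{prop:last} applies to the open part of $S$ on which no
coordinate is the origin.  For the remaining points we count dimensions as
in \cite{KMY}.  For $j\in I$, the map $x\mapsto x_j$ is a submersion on
$S$, because its composition with $\Phi_I$ is $\phi_j$.  Thus
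$\{x\in S:x_j=0\}$ is empty or a submanifold of dimension
$r_I-d\le q(s-1)$.  Deleting the zero coordinate identifies it with a
submanifold of $\Conf_{s-1}(\R^d\setminus\{0\})$, and
Proposition~\ref{prop:last} applies again.
\end{proof}

\section{Progressions, homothetic copies and similar copies}
\label{section:patterns}

For completeness we give the rank computations of \cite{KMY} that lead
from Theorem~A to its applications.  All three families are invariant under
dilations and translations.  Single labels have rank $d$ and excess $2$, so
only sets with $\#I\ge2$ need to be examined.

\subsection{Progressions and homothetic copies}

\begin{proof}[Proof of Theorem~B]
For $k\ge2$ use the chart $\Phi(a,g)=(a+(i-1)g)_{i=1}^k$, where
$a,g\in\R^d$ and $g\ne0$.  It is the restriction of a linear map, and two
terms determine $(a,g)$.  Hence $r_I=2d$ for $\#I\ge2$, and all excesses
are positive exactly when $qk<2d$.
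\end{proof}

For positive homothetic copies of a set $F=\{f_1,\ldots,f_k\}$ of $k\ge2$
points, the same reasoning applies to $\Phi(a,t)=(a+tf_i)_{i=1}^k$, $t>0$,
and gives $r_I=d+1$.  Such a copy thus occurs with probability one if
$qk<d+1$, and with probability zero otherwise.

\subsection{Similar copies}

\begin{proof}[Proof of Theorem~C]
Let $G$ be the group of similarities of $\R^d$, of dimension
$d+1+\binom d2$.  Write $F=\{f_1,\ldots,f_k\}$ and
$\Phi(g)=(gf_i)_{i=1}^k$.  Our charts need not be injective, so we may
simply read $\Phi$ in countably many coordinate patches of $G$.  Each
$\Phi_I$ is an orbit map, and therefore has constant rank equal to the
codimension of the stabiliser of $(f_i)_{i\in I}$.  If these points have
affine dimension $e\ge1$, the stabiliser is a copy of $O(d-e)$, so
$r_I=D_e$.

Now $D_h-D_{h-1}=d-h\le q$ for $h\ge2$, and each added point raises the
affine dimension by at most one.  Hence
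\[
 D_m-D_e\le q(m-e)\le q(k-\#I),
\]
which gives $\Delta_I\ge D_m-qk$, with equality for the full set of labels.
All excesses are therefore positive exactly when $qk<D_m$, and Theorem~A
applies.
\end{proof}

\end{document}
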